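\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\sumast}{\sideset{}{^{\ast}}\sum}
\newcommand{\md}[1]{\ (\mathrm{mod}\ #1)}
\DeclareMathOperator{\rad}{rad}
\renewcommand{\Re}{\mathrm{Re}}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Non-Linear Additive Twists via a Large Sieve]
{Non-Linear Additive Twists on $\mathrm{GL}_{3}$ via a Large Sieve Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the bound of Kaneko--Leung (2023) for non-linear additive twists of $\GL_{3}$ Hecke eigenvalues, in arbitrary conductor. Continued fractions and Plancherel's theorem take the place of the $\delta$-symbol and the analysis of oscillatory integrals. The problem then reduces to a large sieve inequality for Kloosterman sums, which follows from one application of Poisson summation and Weil's bound. Neither an iteration nor an estimate for multidimensional character sums is needed.
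\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Statement of Main Results}
Write $\mathfrak{F}_{3}$ for the set of cuspidal automorphic representations of $\GL_{3}(\mathbb{A}_{\mathbb{Q}})$ whose central character is unitary and trivial on the positive reals. For $\pi \in \mathfrak{F}_{3}$ with $L(s, \pi) = \sum_{n} \lambda_{\pi}(n) n^{-s}$, we study the \emph{non-linear additive twist}
\begin{equation*}
\mathcal{A}_{\pi}(T, \alpha, \beta) \coloneqq \sum_{n \leq T} \lambda_{\pi}(n) e(\alpha n^{\beta})
\end{equation*}
with $\alpha$ and $\beta$ fixed. Rankin--Selberg theory bounds it by $T^{1+\epsilon}$. In level one, Miller~\cite{Mil06} obtains the exponent $\frac{3}{4}$ when $\beta = 1$, Ren--Ye~\cite{RY15} obtain $\max\{\frac{2}{3}, \frac{3\beta}{2}\}$, and Kumar--Mallesham--Singh~\cite{KMS22} obtain $\frac{3}{4}+\frac{9\beta}{28}$. The main theorem of Kaneko--Leung~\cite[Theorem~1.1]{KL23} reads
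\begin{equation}\label{eq:KL}
\mathcal{A}_{\pi}(T, \alpha, \beta) \ll_{\pi, \alpha, \beta, \epsilon}
T^{\frac{2}{3}+\frac{5\beta}{12}+\epsilon}+T^{\frac{7}{8}+\epsilon}+T^{\frac{19}{14}-\beta+\epsilon}
\end{equation}
for $\pi \in \mathfrak{F}_{3}$, $\alpha \in \R$, and $\frac{5}{14} < \beta < \frac{4}{5}$. Their proof, written out for $\mathrm{SL}_{3}(\Z)$, starts from the Duke--Friedlander--Iwaniec $\delta$-symbol. It iterates Cauchy--Schwarz and Poisson summation arbitrarily often, as in Aggarwal--Leung--Munshi~\cite{ALM22}, and ends with the Adolphson--Sperber bound for character sums in arbitrarily many variables. We prove~\eqref{eq:KL} without these tools, in the following form.

\begin{theorem}\label{main}
If $\pi \in \mathfrak{F}_{3}$, $\alpha \in \R$, $\frac{1}{5} \leq \beta < \frac{4}{5}$, and $\epsilon > 0$, then
\begin{equation*}
\mathcal{A}_{\pi}(T, \alpha, \beta) \ll_{\pi, \alpha, \beta, \epsilon} T^{\frac{2}{3}+\frac{5\beta}{12}+\epsilon}.
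\end{equation*}
\end{theorem}

The contribution lies in the proof. The last two terms of~\eqref{eq:KL} matter only for $\beta < \frac{1}{2}$, where~\cite{RY15} is already stronger in level one.

The phase $\alpha n^{\beta}$ enters only in the final step. Fix a smooth function $U \colon \R \to [0, 1]$ that is supported on $[\frac{1}{4}, 2]$ and equals $1$ on $[\frac{1}{2}, 1]$, and for $N \geq 1$ put
\begin{equation*}
F(\theta) \coloneqq \sum_{n = 1}^{\infty} \lambda_{\pi}(n) e(n\theta) U \left(\frac{n}{N} \right).
\end{equation*}

\begin{theorem}\label{arc}
If $\pi \in \mathfrak{F}_{3}$, $N^{-\frac{1}{2}} \leq \Delta \leq N^{-\frac{1}{5}}$, and $\epsilon > 0$, then
\begin{equation*}
\int_{-\Delta}^{\Delta} |F(\theta)| d\theta \ll_{\pi, \epsilon} N^{\frac{7}{12}+\epsilon} \Delta^{\frac{11}{12}}.
\end{equation*}
\end{theorem}

The saving in Theorem~\ref{arc} comes from an inequality with arbitrary coefficients.

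\begin{theorem}\label{sieve}
If $A, M \geq 1$, $Q \geq \frac{1}{2}$, $b_{m} \in \mathbb{C}$, and $\epsilon > 0$, then
\begin{equation*}
\sum_{Q < q \leq 2Q} \sum_{\substack{1 \leq a \leq A \\ (a, q) = 1}}
\bigg|\sum_{|m| \leq M} b_{m} S(\overline{a}, m; q) \bigg|^{2}
\ll_{\epsilon} (AQ)^{\epsilon} \mathcal{N}(A, Q, M) \sum_{|m| \leq M} |b_{m}|^{2},
\end{equation*}
where $\mathcal{N}(A, Q, M) \coloneqq (Q+A) M+Q^{2} M^{\frac{1}{2}}+A^{2} Q^{3} M^{-\frac{1}{2}}$.
\end{theorem}

Several ideas are borrowed. From~\cite{KL23} we take the size of the moduli, the freezing of a Mellin variable after Vorono\u{\i} summation, and the chain of lengthening, Poisson summation, and additive reciprocity. The use of Vorono\u{\i} summation at rational approximations is familiar from Jutila~\cite{Jut87} and Miller~\cite{Mil06}.

The closest relative of Theorem~\ref{sieve} is due to Dasgupta--Leung--Young~\cite{DLY24}, who estimate a similar norm with $a$ fixed and with an additional archimedean average. It is their observation that multiplicative characters and twisted Kloosterman sums can replace the iteration. We also follow them in using duality, and in absorbing prime powers by Rankin's trick. Their second moment bound leads to the exponent $\frac{1}{2}+\frac{2\beta}{3}$ for smoothed twists, which beats Theorem~\ref{main} for $\beta < \frac{2}{3}$ but does not reach it for $\beta > \frac{2}{3}$. They note that keeping the average over $a$ complicates the arithmetic. We keep this average, and handle all common divisors at once through a lattice parametrisation (Lemma~\ref{reciprocity}).

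\subsection{Heuristic Sketch}
The following outline is informal, and the proof does not rely on it.

\subsubsection{Fourier Inversion}
On $n \asymp N$, the Fourier transform of $e(\alpha n^{\beta})$ has size $N^{1-\frac{\beta}{2}}$ and lives on $|\theta| \ll \Delta = N^{\beta-1}$. Thus Theorem~\ref{main} reduces to Theorem~\ref{arc}.

\subsubsection{Vorono\u{\i} Summation}
Most of $[0, \Delta]$ is covered by arcs of length $Q^{-2}$ around fractions $\frac{a}{q}$ with $q \asymp Q$ and $a \ll A = Q\Delta$. On each arc, $F$ has a dual sum of length $N^{2} Q^{-3}$. The integral of $|F|^{2}$ over these arcs is therefore at most $NQ^{-3} \mathcal{N}(A, Q, M)$ for any $M \geq N^{2} Q^{-3}$.

\subsubsection{Optimisation}
The last two terms of $\mathcal{N}$ balance at $M = A^{2} Q$, which is admissible once $Q^{3} \geq N/\Delta$. The typical size of $F$ is then at most $N^{\frac{1}{2}} Q^{\frac{1}{4}}$, and the least admissible $Q$ gives Theorem~\ref{arc}. Some $\theta$ require larger denominators, but their small measure compensates for the loss.

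\section{Conventions}
We write $e(x) = \exp(2\pi ix)$. A bar over a residue class denotes its inverse, a starred sum runs over invertible classes, and $S(a, b; q) = \sum^{\ast}_{x \md{q}} e(\frac{a\overline{x}+bx}{q})$. The number of divisors of $n$ is $\tau(n)$, and the product of its distinct prime divisors is $\rad(n)$. The symbol $\|\cdot\|$ stands for the $\ell^{2}$-norm of a sequence or the operator norm of a matrix. The Fourier and Mellin transforms are $\widehat{w}(y) = \int_{\R} w(x) e(-xy) dx$ and $\tilde{\psi}(s) = \int_{0}^{\infty} \psi(x) x^{s-1} dx$. Implied constants may depend on $\pi, \alpha, \beta, \epsilon$ and on fixed weight functions. The small number $\epsilon > 0$ is fixed in definitions of parameters, while in upper bounds it may be replaced by a constant multiple of itself.

\section{Arithmetic Preliminaries}

\subsection{Rational Approximation}
The next lemma provides moduli coprime to the conductor, and shows that a large modulus is needed only very close to a fraction with small denominator.

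\begin{lemma}\label{approximation}
Let $D \in \N$, $R \geq 1$, and let $\theta > 0$ be irrational. There exist $a, q, q' \in \N$ and $a' \in \Z$ such that $(q, aD) = 1$, $q' \leq R < q$, and
\begin{equation*}
\left|\theta-\frac{a}{q} \right| \leq \frac{4D^{2}}{q^{2}}, \qquad |q' \theta-a'| \leq \frac{2D}{q}.
\end{equation*}
\end{lemma}

\begin{proof}
Take the consecutive convergents $a'/q'$ and $a''/q''$ of $\theta$ with $q' \leq R < q''$. Both $|q' \theta-a'|$ and $|q'' \theta-a''|$ are at most $1/q''$. Let $j$ be the product of the primes that divide $D$ but not $q''$, and set $a = a''+ja'$ and $q = q''+jq'$. Each prime factor of $D$ divides exactly one of $q''$ and $jq'$, and $aq'-a'q = \pm 1$. Hence $(q, aD) = 1$. The inequalities follow from $q'' \leq q \leq 2Dq''$ and $|q\theta-a| \leq 2D/q''$.
\end{proof}

\subsection{Classical Estimates}
We quote four standard results.

\begin{lemma}\label{classical}
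Let $f$ be a real $C^{2}$ function on an interval $I$ of length $|I| \geq 1$, and let $\kappa > 0$.
\begin{enumerate}
\item If $f'$ is monotonic and stays at distance at least $\kappa$ from $\Z$, then $\sum_{n \in I} e(f(n)) \ll \kappa^{-1}$.
\item If $|f''| \asymp \kappa$ on $I$, then $\sum_{n \in I} e(f(n)) \ll |I| \kappa^{\frac{1}{2}}+\kappa^{-\frac{1}{2}}$.
\item For $K, M \geq 1$, one has $\int_{-K}^{K} |\sum_{m \leq M} b_{m} m^{it}|^{2} dt \ll (K+M) \sum_{m \leq M} |b_{m}|^{2}$.
\item If $\chi$ is a character modulo a prime $p \nmid \nu_{1} \nu_{2}$, then $|\sum^{\ast}_{u \md{p}} \chi(u) e(\frac{\nu_{1} u+\nu_{2} \overline{u}}{p})| \leq 2\sqrt{p}$.
\end{enumerate}
\end{lemma}

These are the estimates of Kusmin--Landau and van der Corput~\cite[Theorems~2.1 and~2.2]{GK91}, the mean value theorem~\cite[Theorem~9.1]{IK04}, and Weil's bound~\cite{Wei48}.

\section{Automorphic Preliminaries}

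\subsection{Hecke Eigenvalues}
Let $\pi \in \mathfrak{F}_{3}$ have conductor $D$, and let $\omega$ be the Dirichlet character modulo $D$ attached to its central character. For $(d, D) = 1$, denote by $B(d, m)$ the Fourier--Whittaker coefficients of the contragredient $\tilde{\pi}$. Thus $B$ is multiplicative, $B(1, m) = \lambda_{\tilde{\pi}}(m) = \overline{\lambda_{\pi}(m)}$, and for $p \nmid D$ the value $B(p^{k}, p^{l})$ is the Schur polynomial $s_{(k+l, k, 0)}$ in the Satake parameters of $\tilde{\pi}_{p}$. The convergence of the Rankin--Selberg series in $\Re(s) > 1$, for which see~\cite{JS81}, gives
\begin{equation}\label{eq:RS}
\sum_{(d, D) = 1} \sum_{m = 1}^{\infty} \frac{|B(d, m)|^{2}}{(d^{2} m)^{1+\epsilon}} \ll 1.
\end{equation}
In particular, Cauchy--Schwarz and Parseval's identity show that
\begin{equation}\label{eq:trivial}
F(\theta) \ll N^{1+\epsilon}, \qquad \int_{0}^{1} |F(\theta)|^{2} d\theta \ll N^{1+\epsilon}.
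\end{equation}

\subsection{\texorpdfstring{$\GL_{3}$ Vorono\u{\i} Summation}{GL(3) Voronoi Summation}}
We need the summation formula only for moduli coprime to $D$. It is due to Miller--Schmid~\cite[Theorem~1.18]{MS06} for $D = 1$ and to Ichino--Templier~\cite[Theorem~1]{IT13} in general; see also~\cite[Section~3]{Cor21}, which permits the newvector at each prime dividing $D$. The classical form is worked out in~\cite[Theorem~4.1]{Zho18}.

\begin{lemma}\label{voronoi}
Let $(q, aD) = 1$ and $\psi \in C_{c}^{\infty}((0, \infty))$. Then
\begin{equation*}
\sum_{n = 1}^{\infty} \lambda_{\pi}(n) e \left(\frac{an}{q} \right) \psi(n)
 = \omega(q) q \sum_{\pm} \sum_{d \mid q} \sum_{m = 1}^{\infty} \frac{B(d, m)}{dm}
S \left(\overline{aD}, \pm m; \frac{q}{d} \right) \Psi_{\pm} \left(\frac{d^{2} m}{q^{3}} \right),
\end{equation*}
where, for any $\sigma \leq \frac{1}{2}$,
\begin{equation*}
\Psi_{\pm}(y) = \frac{1}{2\pi i} \int_{(\sigma)} \gamma_{\pm}(s) \tilde{\psi}(s) y^{s} ds.
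\end{equation*}
The functions $\gamma_{\pm}$ depend only on $\pi$, are holomorphic in $\Re(s) \leq \frac{1}{2}$, and satisfy there
\begin{equation}\label{eq:gamma}
\gamma_{\pm}(\sigma+it) \ll_{\sigma} (1+|t|)^{\frac{3}{2}-3\sigma}.
\end{equation}
\end{lemma}

Explicitly, $\gamma_{\pm}(s)$ is a linear combination of $D^{-s} L(1-s, \tilde{\pi}_{\infty} \otimes \mathrm{sgn}^{k})/L(s, \pi_{\infty} \otimes \mathrm{sgn}^{k})$ for $k \in \{0, 1\}$. Its holomorphy is the Jacquet--Shalika bound (see~\cite[Appendix]{RS96}), and~\eqref{eq:gamma} is Stirling's formula. We never use the phase of $\gamma_{\pm}$.

\section{Proof of Theorem~\ref{main}}
We first bound $F$ on a single arc, and then prove Theorems~\ref{sieve},~\ref{arc}, and~\ref{main} in this order. We may suppose throughout that $N$ is large.

\subsection{\texorpdfstring{Vorono\u{\i}}{Voronoi} Summation and Plancherel}

\begin{lemma}\label{one-arc}
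Let $(q, aD) = 1$, $q \leq 2N$, and $0 < \delta \leq 1$. Put $K = (1+N\delta) N^{\epsilon}$, and suppose that $(qK)^{3} N^{\epsilon-1} \leq M \leq N^{4}$. Then
\begin{equation*}
\int_{-\delta}^{\delta} \left|F \left(\frac{a}{q}+\eta \right) \right|^{2} d\eta
\ll \frac{\min\{1, N\delta\}}{q} \sum_{\pm} \int_{-K}^{K} |P_{\pm}(t; a, q)|^{2} dt+N^{-100},
\end{equation*}
where
\begin{equation*}
P_{\pm}(t; a, q) \coloneqq \sum_{d \mid q} \sum_{m \leq M/d^{2}} \frac{B(d, m)}{\sqrt{m}} (d^{2} m)^{it}
S \left(\overline{aD}, \pm m; \frac{q}{d} \right).
\end{equation*}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{voronoi} to $\psi(x) = U(\frac{x}{N}) e(\eta x)$ with $|\eta| \leq \delta$. As $(x \frac{d}{dx})^{j} \psi \ll_{j} (1+N\delta)^{j}$, integration by parts gives
\begin{equation}\label{eq:mellin}
\tilde{\psi}(\sigma+it) \ll_{\sigma, j} N^{\sigma} \left(1+\frac{|t|}{1+N\delta} \right)^{-j}
\end{equation}
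for all $j \geq 0$. By~\eqref{eq:gamma}, it follows that $\Psi_{\pm}(y) \ll_{\sigma} K^{\frac{5}{2}} (NyK^{-3})^{\sigma}$. The terms with $d^{2} m > M$ have $NyK^{-3} > N^{\epsilon}$, so they contribute $O(N^{-100})$ when $\sigma$ is sufficiently negative. In the other terms we take $\sigma = \frac{1}{2}$ and discard $|t| > K$ by~\eqref{eq:mellin}. Inserting the definition of $\tilde{\psi}$, we obtain
\begin{equation}\label{eq:fourier}
F \left(\frac{a}{q}+\eta \right) = \int_{0}^{\infty} U \left(\frac{x}{N} \right) \frac{\Phi(x)}{\sqrt{x}} e(\eta x) dx+O(N^{-100}),
\end{equation}
where
\begin{equation*}
\Phi(x) \coloneqq \frac{\omega(q)}{2\pi \sqrt{q}} \sum_{\pm} \int_{-K}^{K}
\gamma_{\pm} \left(\frac{1}{2}+it \right) P_{\pm}(t; a, q) \left(\frac{x}{q^{3}} \right)^{it} dt
\end{equation*}
does not depend on $\eta$. Plancherel's theorem in $\log x$ and~\eqref{eq:gamma} give
\begin{equation*}
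J \coloneqq \int_{0}^{\infty} |\Phi(x)|^{2} \frac{dx}{x} \ll \frac{1}{q} \sum_{\pm} \int_{-K}^{K} |P_{\pm}(t; a, q)|^{2} dt.
\end{equation*}
The squared modulus of the integral in~\eqref{eq:fourier} is at most $2NJ$ by Cauchy--Schwarz, and its integral over $\eta \in \R$ is at most $J$ by Plancherel's theorem. These two bounds prove the lemma.
\end{proof}

\subsection{Duality and Poisson Summation in \texorpdfstring{$m$}{m}}
We turn to Theorem~\ref{sieve}. Fix an even Schwartz function $w \geq 0$ such that $w \geq 1$ on $[-1, 1]$ and $\widehat{w}$ is supported on $[-\frac{1}{4}, \frac{1}{4}]$. By duality, it suffices to prove
\begin{equation}\label{eq:dual}
\Sigma \coloneqq \sum_{m \in \Z} w \left(\frac{m}{M} \right) \bigg|\sum_{a, q} \xi_{a}(q) S(\overline{a}, m; q) \bigg|^{2}
\ll (AQ)^{\epsilon} \mathcal{N}(A, Q, M)
\end{equation}
whenever $\xi_{a}(q)$ is supported on $1 \leq a \leq A$, $Q < q \leq 2Q$, $(a, q) = 1$, and $\sum_{a} \|\xi_{a}\|^{2} = 1$. Put $H = Q^{2}/M$. Opening the Kloosterman sums and applying Poisson summation, we find
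\begin{equation}\label{eq:poisson}
\Sigma = M \sum_{|h| \leq H} \sum_{a_{1}, a_{2}} \sum_{q_{1}, q_{2}} \xi_{a_{1}}(q_{1}) \overline{\xi_{a_{2}}(q_{2})}\,
\widehat{w} \left(\frac{Mh}{q_{1} q_{2}} \right) \mathcal{C}(q_{1}, q_{2}),
\end{equation}
where, suppressing $h, a_{1}, a_{2}$ from the notation,
\begin{equation}\label{eq:C}
\mathcal{C}(q_{1}, q_{2}) \coloneqq
\sumast_{\substack{x_{1} \md{q_{1}}, \ x_{2} \md{q_{2}} \\ x_{1} q_{2}-x_{2} q_{1} \equiv h \md{q_{1} q_{2}}}}
e \left(\frac{\overline{a_{1} x_{1}}}{q_{1}}-\frac{\overline{a_{2} x_{2}}}{q_{2}} \right).
\end{equation}
If $h = 0$, then $q_{1} = q_{2}$ and $x_{1} = x_{2}$. These terms contribute at most
\begin{equation*}
M \widehat{w}(0) \sum_{q} \sum_{y \md{q}} \bigg|\sum_{a} \xi_{a}(q) e \left(\frac{\overline{a} y}{q} \right) \bigg|^{2} \ll (Q+A) M
\end{equation*}
by orthogonality, since a class modulo $q$ contains at most $1+A/q$ values of $a$. The contributions of $h$ and $-h$ are complex conjugates, so it remains to treat $1 \leq h \leq H$.

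\subsection{Additive Reciprocity}
Fix $h, a_{1}, a_{2}$, and put $c = ha_{1} a_{2}$. Let $\rho$ be the product of the primes that divide exactly one of $h, a_{1}, a_{2}$. Lemmata~\ref{reciprocity} and~\ref{norm} show that
\begin{equation}\label{eq:reciprocity}
\mathcal{C}(q_{1}, q_{2}) = e \left(\frac{q_{2}}{ha_{1} q_{1}}+\frac{q_{1}}{ha_{2} q_{2}} \right)
\sum_{\ell \mid (q_{1}, q_{2})} \mu(\ell) \mathcal{K} \left(\frac{q_{1}}{\ell}, \frac{q_{2}}{\ell} \right),
\end{equation}
where $\mathcal{K}$ is a matrix indexed by the classes modulo $c$ and $\|\mathcal{K}\| \leq \tau(\rho) c\rho^{-\frac{1}{2}}$.

The product $V$ of $\widehat{w}(\frac{Mh}{q_{1} q_{2}})$ and the exponential in~\eqref{eq:reciprocity} satisfies $\partial_{q_{1}}^{i} \partial_{q_{2}}^{j} V \ll Q^{-i-j}$ on $[Q, 2Q]^{2}$ for $i, j \in \{0, 1\}$. Partial summation therefore removes $V$ at the cost of truncating $\xi_{a_{1}}$ and $\xi_{a_{2}}$, which does not increase their norms. Collecting the sequence $r \mapsto \xi_{a_{i}}(\ell r)$ into classes modulo $c$ multiplies its norm by at most $(1+Q/c)^{\frac{1}{2}}$. Hence the sum over $q_{1}, q_{2}$ in~\eqref{eq:poisson} is
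\begin{equation}\label{eq:bilinear}
\ll \left(1+\frac{Q}{c} \right) \|\mathcal{K}\| \sum_{\ell} \|\xi_{a_{1}}(\ell \, \cdot)\| \|\xi_{a_{2}}(\ell \, \cdot)\|
\ll (AQ)^{\epsilon} (Q+HA^{2}) \frac{\|\xi_{a_{1}}\| \|\xi_{a_{2}}\|}{\sqrt{\rho}},
\end{equation}
by Cauchy--Schwarz in $\ell$ and the divisor bound.

Every prime factor of $c$ divides at least two of $\rho, h, a_{1}, a_{2}$, so $\rad(c)^{2} \leq \rho h \rad(a_{1}) \rad(a_{2})$. The inequality $2xy \leq x^{2}+y^{2}$ and the symmetry in $a_{1}, a_{2}$ then give
\begin{equation}\label{eq:schur}
\sum_{1 \leq h \leq H} \sum_{a_{1}, a_{2}} \frac{\|\xi_{a_{1}}\| \|\xi_{a_{2}}\|}{\sqrt{\rho}}
\leq \sqrt{H} \sum_{a} \|\xi_{a}\|^{2} \sum_{n \leq HA} \tau(n) \frac{\rad(a)}{\rad(an)} \ll (AQ)^{\epsilon} \sqrt{H}.
\end{equation}
The last step uses the divisor bound and
\begin{equation*}
\sum_{n = 1}^{\infty} \frac{\rad(a)}{n^{\epsilon} \rad(an)}
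 = \prod_{p \mid a} \left(1+\frac{1}{p^{\epsilon}-1} \right) \prod_{p \nmid a} \left(1+\frac{1}{p(p^{\epsilon}-1)} \right) \ll a^{\epsilon}.
\end{equation*}
By~\eqref{eq:bilinear} and~\eqref{eq:schur}, the terms with $h \neq 0$ contribute
\begin{equation*}
\ll (AQ)^{\epsilon} M(Q+HA^{2}) \sqrt{H} = (AQ)^{\epsilon} (Q^{2} M^{\frac{1}{2}}+A^{2} Q^{3} M^{-\frac{1}{2}})
\end{equation*}
to $\Sigma$. This establishes~\eqref{eq:dual}, and with it Theorem~\ref{sieve}. \qed

\subsection{Dissecting the Arc}
We now prove Theorem~\ref{arc}. Replacing $\pi$ by $\tilde{\pi}$ turns $F(\theta)$ into $\overline{F(-\theta)}$, so we need only consider $[0, \Delta]$. Put $R = (N/\Delta)^{\frac{1}{3}}$. The hypothesis on $\Delta$ gives
\begin{equation}\label{eq:R}
R \leq \sqrt{N}, \qquad R\Delta \geq 1, \qquad R\Delta^{2} \leq 1,
\end{equation}
and the desired bound is $N^{\frac{1}{2}+\epsilon} R^{\frac{1}{4}} \Delta$.

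To each irrational $\theta \in [0, \Delta]$, attach the fraction $\frac{a}{q}$ constructed in Lemma~\ref{approximation}. If $q > Q \geq R$, then $\theta$ lies within $\frac{2D}{q'Q}$ of a fraction with denominator $q' \leq R$. Therefore
\begin{equation}\label{eq:measure}
\mathrm{meas} \{\theta \in [0, \Delta] : q > Q\} \ll \sum_{q' \leq R} \frac{1+q' \Delta}{q'Q} \ll \frac{N^{\epsilon} R\Delta}{Q}.
\end{equation}
By~\eqref{eq:trivial}, the $\theta$ with $q > N$ contribute $O(N^{\epsilon} R\Delta)$, which is acceptable by~\eqref{eq:R}. The others are covered by $O(\log N)$ sets
\begin{equation*}
E_{Q} \coloneqq \{\theta \in [0, \Delta] : Q < q \leq 2Q\}, \qquad R \leq Q \leq N.
\end{equation*}
On $E_{Q}$, we have
\begin{equation*}
\left|\theta-\frac{a}{q} \right| \leq \delta \coloneqq \frac{4D^{2}}{Q^{2}}, \qquad
1 \leq aD \leq A \coloneqq D(2Q\Delta+4D^{2}) \asymp Q\Delta.
\end{equation*}
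We apply Lemma~\ref{one-arc} to all these fractions with $M = Q^{3} \Delta^{2} N^{5\epsilon}$. This choice is admissible, since $\Delta^{2} \geq N^{-1}$ and $Q^{3} \geq N/\Delta$ imply
\begin{equation*}
(qK)^{3} N^{\epsilon-1} \ll N^{4\epsilon} \left(\frac{Q^{3}}{N}+\frac{N^{2}}{Q^{3}} \right) \ll N^{4\epsilon} Q^{3} \Delta^{2}.
\end{equation*}

Fix $t$, and take the sum over $d \mid q$ out of $|P_{\pm}(t; a, q)|^{2}$ by Cauchy--Schwarz, at the cost of a factor $\tau(q)$. For each $d$, Theorem~\ref{sieve} applies to the numerators $aD$ and the moduli $q/d$. Comparing term by term shows that $\mathcal{N}(A, Q/d, M/d^{2}) \leq d^{-2} \mathcal{N}(A, Q, M)$. Hence~\eqref{eq:RS} yields
\begin{equation*}
\sum_{a, q} |P_{\pm}(t; a, q)|^{2}
\ll N^{\epsilon} \mathcal{N}(A, Q, M) \sum_{\substack{d^{2} m \leq M \\ (d, D) = 1}} \frac{|B(d, m)|^{2}}{d^{2} m}
\ll N^{\epsilon} (Q^{4} \Delta^{2}+Q^{\frac{7}{2}} \Delta)
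\end{equation*}
uniformly in $t$. Since $K \min\{1, N\delta\} \ll N^{1+\epsilon} Q^{-2}$, Lemma~\ref{one-arc} gives
\begin{equation*}
\int_{E_{Q}} |F(\theta)|^{2} d\theta \ll N^{1+\epsilon} (Q\Delta^{2}+Q^{\frac{1}{2}} \Delta).
\end{equation*}
Combining this with~\eqref{eq:measure} by Cauchy--Schwarz, we conclude that
\begin{equation*}
\left(\int_{E_{Q}} |F(\theta)| d\theta \right)^{2}
\ll N^{1+\epsilon} (R\Delta^{3}+RQ^{-\frac{1}{2}} \Delta^{2}) \ll N^{1+\epsilon} R^{\frac{1}{2}} \Delta^{2},
\end{equation*}
because $R\Delta^{2} \leq 1$ and $Q \geq R$. Summing over the sets $E_{Q}$ proves Theorem~\ref{arc}. \qed

\subsection{Endgame}
By a dyadic subdivision, Theorem~\ref{main} reduces to the bound $O(N^{\frac{2}{3}+\frac{5\beta}{12}+\epsilon})$ for
\begin{equation*}
\sum_{\frac{N}{2} < n \leq N} \lambda_{\pi}(n) e(\alpha n^{\beta}) = \int_{-\frac{1}{2}}^{\frac{1}{2}} F(\theta) G(\theta) d\theta,
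\qquad G(\theta) \coloneqq \sum_{\frac{N}{2} < n \leq N} e(\alpha n^{\beta}-n\theta).
\end{equation*}
As $\beta \geq \frac{1}{5}$, any contribution of size $O(N^{\frac{3}{4}+\epsilon})$ is acceptable. Put $\Delta = 4|\alpha| N^{\beta-1}+N^{-\frac{1}{2}}$. The derivative of $\alpha x^{\beta}$ is at most $\frac{\Delta}{2}$ in modulus on $[\frac{N}{2}, N]$, so Lemma~\ref{classical}(1) gives $G(\theta) \ll |\theta|^{-1}$ for $\Delta \leq |\theta| \leq \frac{1}{2}$. By Cauchy--Schwarz and~\eqref{eq:trivial}, this range contributes $\ll N^{\frac{1}{2}+\epsilon} \Delta^{-\frac{1}{2}} \leq N^{\frac{3}{4}+\epsilon}$.

Suppose first that $\alpha = 0$ or $\beta \leq \frac{1}{2}$, so that $\Delta \asymp N^{-\frac{1}{2}}$. Apply Lemma~\ref{one-arc} with $a = 0$, $q = 1$, $\delta = \Delta$, and $M = K^{3} N^{\epsilon-1}$. Lemma~\ref{classical}(3) and~\eqref{eq:RS} then show that
\begin{equation*}
\int_{-\Delta}^{\Delta} |F(\theta)|^{2} d\theta \ll (K+M) N^{\epsilon} \ll N^{\frac{1}{2}+\epsilon}.
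\end{equation*}
Since $\int_{0}^{1} |G(\theta)|^{2} d\theta \leq N$, the range $|\theta| \leq \Delta$ contributes $O(N^{\frac{3}{4}+\epsilon})$ as well.

Suppose finally that $\alpha \neq 0$ and $\frac{1}{2} < \beta < \frac{4}{5}$. Then $\Delta \asymp N^{\beta-1}$ lies in the range of Theorem~\ref{arc}. Lemma~\ref{classical}(2) with $\kappa = N^{\beta-2}$ gives $G(\theta) \ll N^{1-\frac{\beta}{2}}$ for all $\theta$. Consequently,
\begin{equation*}
\int_{-\Delta}^{\Delta} |F(\theta) G(\theta)| d\theta
\ll N^{1-\frac{\beta}{2}} \cdot N^{\frac{7}{12}+\frac{11(\beta-1)}{12}+\epsilon} = N^{\frac{2}{3}+\frac{5\beta}{12}+\epsilon},
\end{equation*}
and Theorem~\ref{main} follows. \qed

\appendix

\section{Computations of Character Sums}
Fix $h, a_{1}, a_{2} \in \N$. As before, $c = ha_{1} a_{2}$, and $\rho$ is the product of the primes dividing exactly one of $h, a_{1}, a_{2}$. For integers $r_{1}, r_{2}$ with $(r_{1}, a_{1}) = (r_{2}, a_{2}) = 1$, define
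\begin{equation*}
\mathcal{K}(r_{1}, r_{2}) \coloneqq \sum_{u_{1}, u_{2}} e \left(-\frac{u_{1}}{ha_{1}}-\frac{u_{2}}{ha_{2}} \right),
\end{equation*}
where $u_{i}$ runs over the classes modulo $ha_{i}$ subject to
\begin{equation}\label{eq:u}
u_{1} u_{2} \equiv 1 \md{h}, \qquad u_{1} r_{1} \equiv r_{2} \md{ha_{1}}, \qquad u_{2} r_{2} \equiv r_{1} \md{ha_{2}}.
\end{equation}
For all other $r_{1}, r_{2}$, set $\mathcal{K}(r_{1}, r_{2}) = 0$. Then $\mathcal{K}$ has period $c$ in each variable.

\begin{lemma}\label{reciprocity}
If $q_{1}, q_{2} \in \N$ and $(q_{1}, a_{1}) = (q_{2}, a_{2}) = 1$, then the sum~\eqref{eq:C} satisfies~\eqref{eq:reciprocity}.
\end{lemma}

\begin{proof}
For a unit $u$ modulo $h$, let
\begin{equation*}
\Lambda_{u} \coloneqq \{(r_{1}, r_{2}) \in \Z^{2} : r_{2} \equiv ur_{1} \md{h}\}.
\end{equation*}
These are exactly the sublattices of index $h$ in $\Z^{2}$ on which both coordinate projections are surjective. If $\mathbf{r} \in \Lambda_{u}$ and $(r_{i}, a_{i}) = 1$ for $i = 1, 2$, then $u$ and $\overline{u}$ lift uniquely to classes $u_{1}$ and $u_{2}$ satisfying~\eqref{eq:u}. Thus the terms of $\mathcal{K}(\mathbf{r})$ correspond to the $u$ with $\mathbf{r} \in \Lambda_{u}$. By uniqueness, the lifts do not change when $\mathbf{r}$ is multiplied by an integer coprime to $a_{1} a_{2}$.

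Write $\mathbf{q} = (q_{1}, q_{2})$. The terms of~\eqref{eq:C} correspond to the vectors $\mathbf{x} \in \Z^{2}/\Z \mathbf{q}$ with
\begin{equation*}
x_{1} q_{2}-x_{2} q_{1} = h, \qquad \gcd(x_{1}, q_{1}) = \gcd(x_{2}, q_{2}) = 1.
\end{equation*}
For such an $\mathbf{x}$, the lattice $\Z \mathbf{q}+\Z \mathbf{x}$ is some $\Lambda_{u}$, and $\mathbf{q}$ is a primitive vector of it. Conversely, if $\mathbf{q}$ is a primitive vector of $\Lambda_{u}$, then it is completed to a basis by a vector $\mathbf{x}$ as above, unique modulo $\Z \mathbf{q}$. Thus the terms of~\eqref{eq:C} correspond to the $u$ for which $\mathbf{q}$ is a primitive vector of $\Lambda_{u}$.

Given such a $u$, let $u_{1}, u_{2}$ be the lifts attached to $\mathbf{q}$, and define the integers
\begin{equation*}
y_{1} = \frac{q_{2}-u_{1} q_{1}}{ha_{1}}, \qquad y_{2} = \frac{q_{1}-u_{2} q_{2}}{ha_{2}}.
\end{equation*}
From $x_{1} q_{2}-x_{2} q_{1} = h$, we get
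\begin{equation*}
a_{1} x_{1} y_{1} = 1+q_{1} \frac{x_{2}-u_{1} x_{1}}{h}, \qquad a_{2} x_{2} y_{2} = -1+q_{2} \frac{x_{1}-u_{2} x_{2}}{h}.
\end{equation*}
Both fractions are integers because $\mathbf{x} \in \Lambda_{u}$. Hence
\begin{equation*}
\frac{\overline{a_{1} x_{1}}}{q_{1}}-\frac{\overline{a_{2} x_{2}}}{q_{2}} \equiv \frac{y_{1}}{q_{1}}+\frac{y_{2}}{q_{2}}
 = \frac{q_{2}}{ha_{1} q_{1}}+\frac{q_{1}}{ha_{2} q_{2}}-\frac{u_{1}}{ha_{1}}-\frac{u_{2}}{ha_{2}} \md{1}.
\end{equation*}
Finally, the sum of $\mu(\ell)$ over all $\ell \in \N$ with $\mathbf{q}/\ell \in \Lambda_{u}$ equals $1$ if $\mathbf{q}$ is a primitive vector of $\Lambda_{u}$, and $0$ otherwise. Each such $\ell$ divides $q_{1}$ and $q_{2}$, so $\mathbf{q}/\ell$ and $\mathbf{q}$ have the same lifts. Summing over $u$ gives~\eqref{eq:reciprocity}.
\end{proof}

\begin{lemma}\label{norm}
As a matrix indexed by the classes modulo $c$, $\mathcal{K}$ has norm at most $\tau(\rho) c\rho^{-\frac{1}{2}}$.
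\end{lemma}

\begin{proof}
By the Chinese Remainder Theorem, $\mathcal{K}$ is a tensor product over the primes $p \mid c$. The factor at $p$ has the same shape as $\mathcal{K}$, with $h, a_{1}, a_{2}$ replaced by their $p$-parts and with summand $e(\frac{\nu_{1} u_{1}}{ha_{1}}+\frac{\nu_{2} u_{2}}{ha_{2}})$ for some $\nu_{1}, \nu_{2}$ coprime to $p$. We may therefore take $c = p^{j}$. We must bound the norm by $c$ in general, and by $2c/\sqrt{p}$ when $c$ equals one of $h, a_{1}, a_{2}$.

The entry at $(r_{1}, r_{2})$ is bounded by the number of units $u$ modulo $h$ with $r_{2} \equiv ur_{1} \md{h}$. Every row and every column thus has $\ell^{1}$-norm at most $c$, which gives the general bound.

If $c = a_{1}$, then the nonzero rows are $r_{2} \mapsto e(\nu_{1} \overline{r_{1}} r_{2}/c)$ with $p \nmid r_{1}$. They are orthogonal, so the norm is $\sqrt{c} \leq c/\sqrt{p}$. The case $c = a_{2}$ is symmetric.

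If $c = h$, then the matrix equals $\sum_{u}^{\ast} e(\frac{\nu_{1} u+\nu_{2} \overline{u}}{c}) \Pi_{u}$, where $(\Pi_{u} f)(r) = f(ur)$. The $\Pi_{u}$ form a unitary representation of the abelian group $(\Z/c\Z)^{\times}$. Diagonalising it, we see that the norm is at most
\begin{equation*}
\max_{\chi \md{c}} \bigg|\sumast_{u \md{c}} \chi(u) e \left(\frac{\nu_{1} u+\nu_{2} \overline{u}}{c} \right) \bigg|.
\end{equation*}
For $j = 1$, this is at most $2\sqrt{p}$ by Lemma~\ref{classical}(4). For $j \geq 2$, there is an integer $b$ with $\chi(1+zp^{j-1}) = e(bz/p)$ for all $z$. Replace $u$ by $u(1+zp^{j-1})$ and average over $z$ modulo $p$. Only the $u$ with $\nu_{1} u^{2}+bu-\nu_{2} \equiv 0 \md{p}$ survive, and there are at most $2c/p$ of them.
\end{proof}

\end{document}
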